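\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\Static}{\operatorname{Static}}
\newcommand{\Adaptive}{\operatorname{Adaptive}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{The Adaptivity Gap of Undirected Influence Maximization:\\ A Short Proof by Greedy Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{influence maximization}, one places $k$ seeds in a random graph so as to reach as many vertices as possible. The \emph{adaptivity gap} is the factor gained by observing the cascade of each seed before placing the next. De Azevedo and Hennebelle recently bounded this gap by $5\sqrt{k}$ on undirected graphs, using Gladkov's three-point inequality and the Kozma--Nitzan inequality. We give a shorter proof, which also lowers the bound to $2+\sqrt{8k}$. We greedily select influential seeds that are unlikely to be connected to each other. For such seeds, one application of the classical BK inequality replaces the three-point inequality and the analysis built on it. We include a one-page proof of the form of the Kozma--Nitzan inequality that we need, so the BK inequality is the only result used without proof.
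\end{abstract}

\section{Introduction}

In the \emph{independent cascade model}, studied by Kempe, Kleinberg, and Tardos~\cite{KKT}, the edges of a network are live independently, and a seed activates everything it can reach along live edges. A \emph{static policy} commits to its $k$ seeds at the start. An \emph{adaptive policy} with \emph{full-adoption feedback}~\cite{GK} sees what each seed has activated before it chooses another. The ratio between the best expected values of the two kinds of policies is the \emph{adaptivity gap}, and it is easily seen to be at most $k$.

The first general bound that is sublinear in $k$ and independent of the graph is due to de Azevedo and Hennebelle~\cite[Theorem~1]{AH}, who showed that the gap is at most $5\sqrt{k}$ for undirected graphs. The purpose of this note is to give a simpler proof of that theorem. We do not revisit their results on directed graphs, forests, or lower bounds.

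\subsection{Problem Definition}

An \emph{undirected instance} is a set $V$ of $n\ge1$ vertices together with a probability $p_e\in[0,1]$ for each unordered pair $e$ of distinct vertices. The set $A$ of \emph{live} edges contains each $e$ independently with probability $p_e$.\footnote{One may instead give each pair two independent opposite arcs of equal probability. The two models are equivalent~\cite[Section~2]{AH}. Indeed, exploring a cascade queries each pair in at most one direction, so the cascade of a fixed set has the same law in both. Our only step that involves a policy, inequality~\eqref{eq:policy}, has the same proof with arcs.}
For $S\subseteq V$, let $C(S)$ be the set of vertices joined to $S$ by a live path, and let $\sigma(S)=|C(S)|$ be the \emph{influence} of $S$. We write $u\conn S$ for $u\in C(S)$, drop the braces around singletons, and call $C(v)$ the \emph{cluster} of $v$.

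A policy $\pi$ with budget $k\ge1$ picks seeds $v_1,\dots,v_k$, where $v_i$ may depend on $C(v_1),\dots,C(v_{i-1})$ and on randomness independent of $A$. Let $S(\pi)$ be its set of seeds and $\sigma(\pi)=\sigma(S(\pi))$. Then
\[
  \Static_k=\max_{|S|\le k}\E[\sigma(S)],
  \qquad
  \Adaptive_k=\max_{\pi}\E[\sigma(\pi)].
\]

For $B\subseteq V$, let $C_{-B}(S)$ be the set of vertices joined to $S\setminus B$ by a live path that avoids $B$. This set shrinks as $B$ grows, and $C_{-B}(v)=\emptyset$ when $v\in B$. For fixed sets $B,S,D$, the event $\{C_{-B}(S)=D\}$ is determined by the edges with an endpoint in $D$. It is therefore independent of the edges inside $V\setminus D$. We call this the \emph{Markov property}.

An event is \emph{increasing} if it is preserved by adding live edges. For increasing events $\mathcal E$ and $\mathcal F$, let $\mathcal E\circ\mathcal F$ be the event that $A$ has two disjoint, possibly empty, subsets of which one belongs to $\mathcal E$ and the other to $\mathcal F$. The \emph{BK inequality} of van den Berg and Kesten~\cite{BK} (see also~\cite[Section~2.3]{Grimmett}) states that
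\begin{equation}\label{eq:BK}
  \Pr(\mathcal E\circ\mathcal F)\le\Pr(\mathcal E)\Pr(\mathcal F).
\end{equation}

\subsection{Our Results}

\begin{theorem}[Undirected graphs]\label{thm:main}
For every undirected instance and every $k\ge1$,
\[
  \Adaptive_k\le\bigl(2+\sqrt{8k}\bigr)\Static_k\le5\sqrt{k}\,\Static_k.
\]
\end{theorem}

We build a static set $S$ one seed at a time, always taking the most influential vertex that connects to the earlier seeds with probability less than a threshold $\beta$. Vertices that connect to $S$ with probability at least $\beta$ have joint expected influence at most $\E[\sigma(S)]/\beta$, by the Kozma--Nitzan inequality. Every other vertex lost to each seed of $S$ in the greedy selection. Hence $k$ such vertices, even if chosen adaptively, are worth no more than the sum of the individual influences of the seeds of $S$. Since these seeds are rarely connected to each other, the BK inequality bounds this sum by $2(1+k\beta)\E[\sigma(S)]$. Balancing the two terms proves the theorem.

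Section~\ref{sec:main} carries out this argument and extends it to matroid constraints. Section~\ref{sec:gluing} proves the required form of the Kozma--Nitzan inequality. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & Proof in~\cite{AH} & This proof\\
\midrule
Static seeds & an optimal set & a greedy packing\\
Weakly connected seeds & three-point inequality for sets & BK inequality\\
Strongly connected seeds & Kozma--Nitzan, cited & Kozma--Nitzan, proved\\
Combining the bounds & seed excesses at all thresholds & one threshold\\
Matroid constraints & sampling and swap rounding & the same greedy rule\\
Bound obtained & $2+4\sqrt{k}$ & $2+\sqrt{8k}$\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\end{table}

\subsection{Related Work}

\paragraph{Adaptivity Gaps.}
Chen and Peng~\cite{CP} gave constant bounds for arborescences and one-directional bipartite graphs, and D'Angelo, Poddar, and Vinci~\cite{DPV} gave the bound $\lceil n^{1/3}\rceil$ for all graphs. The closest work is~\cite{AH}, and we keep two of its ideas. The first is to classify vertices by their probability of connecting to a static set, and to apply the Kozma--Nitzan inequality to the well-connected ones. The second, used there for forests, is to pay once for the cascade of a fixed set and to charge every remaining seed separately. What is new here is the greedy choice of the static set and its analysis through Lemma~\ref{lem:packing}.

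\paragraph{Percolation Inequalities.}
Gladkov's three-point inequality~\cite{Gladkov} rests on decision-tree extensions of the Harris and BK inequalities. We use none of these. Our Lemma~\ref{lem:packing} is a simple variant of an argument of Hutchcroft~\cite[Section~2]{Hutchcroft}, who splits a spanning tree and applies the BK inequality to compare the cluster of a vertex with the largest cluster.

The inequality conjectured by Kozma and Nitzan~\cite{KN} was proved in 2026 by AI systems~\cite{Leder,BouRabee,OpenAI}. Expositions and extensions were given by Blanc-Renaudie~\cite{BR}, Gou\'er\'e~\cite{Gouere}, Jiang, Lang, and Sun~\cite{JLS}, and Jorritsma~\cite{Jorritsma}. Section~\ref{sec:gluing} is a condensed version of their argument, and its ideas are theirs. The weights and the cluster-by-cluster formulation are closest to~\cite{Jorritsma}. The monotonicity in~\eqref{eq:G} is~\cite[Lemma~9]{BR}, in the form given in~\cite{Gouere}. The resampling step goes back to van den Berg, H\"aggstr\"om, and Kahn~\cite{BHK}, and the contraction that ends the proof is as in~\cite{JLS}. We shorten the presentation by treating all vertices at once and by replacing the convergence of a Markov chain with an extremal argument.

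\section{An Upper Bound of \texorpdfstring{$2+\sqrt{8k}$}{2+sqrt(8k)} for Undirected Graphs}
\label{sec:main}

The proof rests on two lemmas about fixed sets of vertices. Neither mentions a policy.

\begin{lemma}[Packing]\label{lem:packing}
Let $S=\{s_1,\dots,s_m\}$ consist of $m$ distinct vertices such that $\Pr(s_i\conn\{s_1,\dots,s_{i-1}\})\le\beta$ for every $i$. Then
\[
  \sum_{i=1}^m\E[\sigma(s_i)]\le2(1+m\beta)\,\E[\sigma(S)].
\]
\end{lemma}

\begin{lemma}[Gluing]\label{lem:gluing}
Let $S,T\subseteq V$ satisfy $\Pr(t\conn S)\ge\beta$ for every $t\in T$. Then $\beta\,\E[\sigma(T)]\le\E[\sigma(S)]$.
\end{lemma}

Lemma~\ref{lem:gluing} is the Kozma--Nitzan inequality $\Pr(u\conn S)\ge\beta\Pr(u\conn T)$, summed over $u\in V$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\beta=1/\sqrt{2k}$ and start from $S=\emptyset$. Call $v$ a \emph{candidate} if $\Pr(v\conn S)<\beta$. As long as $|S|<k$ and there is a candidate, add to $S$ a candidate $v$ with the largest $\E[\sigma(v)]$. Let $S=\{s_1,\dots,s_m\}$ be the final set, listed in order of selection, and let
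\[
  T=\{v\in V:\Pr(v\conn S)\ge\beta\}.
\]

Let $\pi$ be a policy and put $x_v=\Pr(v\in S(\pi))$, so that $\sum_vx_v\le k$. Suppose that $\pi$ seeds $v$ at a time when the set of active vertices is $D$. The newly activated vertices form the set $C_{-D}(v)$. The history so far involves only edges with an endpoint in $D$, so the conditional expected size of this set is at most $\E[\sigma(v)]$. Seeds in $T$ activate nothing outside $C(T)$, and repeating a seed activates nothing new. Therefore
\begin{equation}\label{eq:policy}
  \E[\sigma(\pi)]\le\E[\sigma(T)]+\sum_{v\notin T}x_v\,\E[\sigma(v)].
\end{equation}

A vertex $v\notin T$ remained a candidate throughout the selection. If there is such a vertex, then $m=k$ and $\E[\sigma(v)]\le\E[\sigma(s_i)]$ for every $i$. Whether or not there is one, we get
\begin{equation}\label{eq:greedy}
  \sum_{v\notin T}x_v\,\E[\sigma(v)]\le\sum_{i=1}^m\E[\sigma(s_i)].
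\end{equation}
Applying Lemma~\ref{lem:gluing} to the first term of~\eqref{eq:policy} and Lemma~\ref{lem:packing} to~\eqref{eq:greedy} gives
\[
  \E[\sigma(\pi)]\le\Bigl(\frac1\beta+2+2k\beta\Bigr)\E[\sigma(S)]=\bigl(2+\sqrt{8k}\bigr)\E[\sigma(S)].
\]
Finally, $\E[\sigma(S)]\le\Static_k$ and $2+\sqrt{8k}\le(2+\sqrt8)\sqrt k<5\sqrt k$.
\end{proof}

\medskip\noindent
\textbf{Weakly Connected Seeds.} The sum in Lemma~\ref{lem:packing} counts each vertex once for every seed in its cluster. We show that this overcounting is governed by the largest number of seeds in one cluster.

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Let $N_u=|C(u)\cap S|$ and $N=\max_uN_u$. In any cluster, each seed other than the first is connected to an earlier seed. Hence $N-1$ is at most the number of $i$ with $s_i\conn\{s_1,\dots,s_{i-1}\}$, and $\E[N]\le1+m\beta$.

We claim that, for every vertex $u$ and integer $j\ge1$,
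\begin{equation}\label{eq:split}
  \{N_u\ge j\}\subseteq\{u\conn S\}\circ\{2N\ge j\}.
\end{equation}
Suppose that $N_u\ge j$. Root a live spanning tree of $C(u)$ at $u$, and let $z$ be the deepest vertex whose subtree contains all $N_u$ seeds. If $z\in S$, take the path from $u$ to $z$ and the subtree of $z$. Otherwise, the seeds are spread over the subtrees of at least two children of $z$, and one of these subtrees has between $1$ and $N_u/2$ of them. Take the path from $u$ to a seed in that subtree, and the tree formed by $z$ and the subtrees of its other children. In both cases, we have a live path from $u$ to $S$ and a live tree with at least $N_u/2$ seeds, and they share no edge. This proves~\eqref{eq:split}.

By~\eqref{eq:BK}, we have $\Pr(N_u\ge j)\le\Pr(u\conn S)\Pr(2N\ge j)$. Summing over $j$ gives
\[
  \E[N_u]\le2\,\E[N]\Pr(u\conn S)\le2(1+m\beta)\Pr(u\conn S).
\]
Since $\sum_uN_u=\sum_i\sigma(s_i)$, summing over $u$ proves the lemma.
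\end{proof}

As in~\cite{AH}, the policy only has to respect its budget in expectation, since we used no more than $\sum_vx_v\le k$. Nonnegative vertex weights $w_v$ are also allowed: weight the last sum over $u$ by $w_u$, and take $\mu_v=w_v-\gamma_v$ in Section~\ref{sec:gluing}.

\medskip\noindent
\textbf{Matroid Constraints.} The same rule recovers the matroid version of the theorem from~\cite{AH}. Let $\Static_{\mathcal M}$ and $\Adaptive_{\mathcal M}$ be the optimal values when the seed set must always be independent in a matroid $\mathcal M$ on $V$.

\begin{corollary}[Matroid constraints]
For every undirected instance and every matroid $\mathcal M$ on $V$ of rank $r\ge1$, we have $\Adaptive_{\mathcal M}\le(2+\sqrt{8r})\Static_{\mathcal M}$.
\end{corollary}

\begin{proof}
Run the greedy rule with $k=r$, now requiring of a candidate $v$ that $S\cup\{v\}$ be independent as well. Only~\eqref{eq:greedy} needs a new proof. Fix an execution of $\pi$, and list the elements of $S(\pi)\setminus T$ as $u_1,\dots,u_q$ in order of nonincreasing expected influence. Let $j\le q$ and suppose that $s_1,\dots,s_{j-1}$ have been selected. By the exchange property, one of $u_1,\dots,u_j$ extends them to a larger independent set. This vertex is outside $T$, so it is a candidate. Thus $s_j$ exists and $\E[\sigma(s_j)]\ge\E[\sigma(u_j)]$. Summing over $j$ and averaging over executions gives~\eqref{eq:greedy}.
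\end{proof}

\section{The Gluing Inequality}
\label{sec:gluing}

It remains to prove Lemma~\ref{lem:gluing}. We do so by finding nonnegative weights on $T$ whose total is $\E[\sigma(T)]$ and of which $S$ collects at most $\E[\sigma(S)]$ in expectation.

Identify $V$ with $\{1,\dots,n\}$. Given real numbers $\mu_1,\dots,\mu_n$, write $\mu(B)=\sum_{v\in B}\mu_v$, and credit the mass of each cluster to its smallest vertex by setting
\[
  Y_i=\mu(C(i))\,\ind{i=\min C(i)}.
\]
A function $F$ on subsets of $V$ is \emph{increasing} if $F(B)\le F(B')$ whenever $B\subseteq B'$.

\begin{lemma}\label{lem:positive}
Suppose that $p_e<1$ for all $e$ and that $\E[Y_i]\ge0$ for all $i$. Then $\E[Y_i\,F(C(i))]\ge0$ for all $i$ and all increasing $F:2^V\to[0,1]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gluing}]
We may assume that $T\ne\emptyset$ and $\beta=\min_{t\in T}\Pr(t\conn S)$. Both sides of the claim are then continuous in the edge probabilities, so we may also assume that $p_e<1$ for all $e$.

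Label the vertices so that $T=\{1,\dots,\ell\}$. Let $\mu_v=1-\gamma_v$, where $\gamma_v=0$ for $v>\ell$. Then $Y_i\ge0$ for $i>\ell$. For $i\le\ell$, the mean $\E[Y_i]$ depends only on $\gamma_i,\dots,\gamma_\ell$, and it is affine in $\gamma_i$ with slope $-\Pr(i=\min C(i))\ne0$. We can therefore choose $\gamma_\ell,\dots,\gamma_1$ in turn so that $\E[Y_i]=0$ for every $i\le\ell$. Since $\sum_{i\le\ell}Y_i=\mu(C(T))=\sigma(T)-\sum_{t\in T}\gamma_t$, this choice gives
\[
  \sum_{t\in T}\gamma_t=\E[\sigma(T)].
\]

We apply Lemma~\ref{lem:positive} twice. For $i\le\ell$, taking $F(B)=\ind{B\not\subseteq\{i\}}$ and using $\E[Y_i]=0$ gives
\[
  0\le-\E\bigl[Y_i\,\ind{C(i)=\{i\}}\bigr]=(\gamma_i-1)\Pr(C(i)=\{i\}),
\]
so $\gamma_i$ is positive. Taking $F(B)=\ind{B\cap S\ne\emptyset}$ and summing over all $i$ gives $\E[\mu(C(S))]\ge0$. Hence
\[
  \E[\sigma(S)]\ge\sum_{t\in T}\gamma_t\Pr(t\conn S)\ge\beta\,\E[\sigma(T)].\qedhere
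\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
We use downward induction on $i$. Fix $i$ and assume the claim for all $j>i$. Let $\eta$ be the infimum of $\E[Y_iF(C(i))]$ over all increasing $F:2^V\to[0,1]$, which is finite, and fix one such $F$. Put $X=\{1,\dots,i-1\}$ and $D=C(X)$. For $B\subseteq V$, let
\[
  D_B=C_{-B}(X),\qquad f(B)=\E[F(C_{-B}(i))].
\]
Both decrease as $B$ grows. Define
\[
  Z=\ind{i\notin D}\,\bigl(f(D)-F(C(i))\bigr).
\]
When $i\notin D$, we have $C(i)=C_{-D}(i)$, so the Markov property gives $\E[Z\mid D]=0$. On the other hand, $\sum_{j\ge i}Y_j=\mu(V\setminus D)$ is a function of $D$. Thus $\sum_{j\ge i}\E[Y_jZ]=0$. As $Y_i$ vanishes unless $i\notin D$, this reads
\begin{equation}\label{eq:identity}
  \E[Y_iF(C(i))]=\E[Y_if(D)]+\sum_{j>i}\E[Y_jZ].
\end{equation}

\emph{The terms with $j>i$.} Condition on $C(j)=B$, where $\min B=j$. Then $D=D_B$ and $C(i)=C_{-B}(i)$, and the edges inside $V\setminus B$ keep their law. Therefore
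\begin{align*}
  \E[Z\mid C(j)=B]
  &=\E\bigl[\ind{i\notin D_B}\bigl(f(D_B)-F(C_{-B}(i))\bigr)\bigr]\\
  &=\E\bigl[\ind{i\notin D_B}\bigl(F(C_{-D_B}(i))-F(C_{-B}(i))\bigr)\bigr].
\end{align*}
The second line uses $f(D_B)=\E[F(C_{-D_B}(i))\mid D_B]$, which is the Markov property for $D_B$. If $i\notin D_B$, then $C_{-B}(i)$ avoids $D_B$ and so lies in $C_{-D_B}(i)$, which makes the last difference nonnegative. If $i\in D_B$, then $C_{-D_B}(i)=\emptyset$ and the difference is nonpositive. Hence $\E[Z\mid C(j)=B]=G(B)$, where, for every $B\subseteq V$, we set
\begin{equation}\label{eq:G}
  G(B)=\E\Bigl[\max\bigl\{0,\ F(C_{-D_B}(i))-F(C_{-B}(i))\bigr\}\Bigr]\in[0,1].
\end{equation}
Enlarging $B$ shrinks both $C_{-B}(i)$ and $D_B$, and so it enlarges $C_{-D_B}(i)$. Thus $G$ is increasing, and the induction hypothesis gives $\E[Y_jZ]=\E[Y_jG(C(j))]\ge0$.

\emph{The first term.} Let $\delta=\Pr(A=\emptyset)>0$ and $H(B)=\E[f(D_B)\ind{A\ne\emptyset}]$. The function $H$ is increasing, with values in $[0,1-\delta]$. If $\min B=i$, then $D_B=X$ whenever $A=\emptyset$, and conditioning as above gives
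\[
  \E[f(D)\mid C(i)=B]=\E[f(D_B)]=\delta f(X)+H(B).
\]
By the hypothesis $\E[Y_i]\ge0$ and the definition of $\eta$,
\[
  \E[Y_if(D)]=\delta f(X)\,\E[Y_i]+\E[Y_iH(C(i))]\ge(1-\delta)\eta.
\]

Substituting both bounds in~\eqref{eq:identity} and taking the infimum over $F$ yields $\eta\ge(1-\delta)\eta$. Since $\delta>0$, we conclude that $\eta\ge0$.
\end{proof}

\section{Conclusion}

The $\mathcal O(\sqrt k)$ adaptivity gap on undirected graphs follows from a greedy packing, the BK inequality, and the gluing inequality. The proof also identifies an explicit static set that attains the bound, defined only through influences and connection probabilities.

Two questions remain. We do not know how to avoid the gluing inequality, although a version of Lemma~\ref{lem:gluing} that loses a constant factor would still give a gap of $\mathcal O(\sqrt k)$. The question from~\cite{AH} of whether the gap is bounded by a constant is also untouched by our argument.

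\section*{AI Methodology}
This note was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
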